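\documentclass[a4paper,oneside,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Rset}{\mathbb{R}}

\title{Hardy inequalities on Riemannian manifolds\\ by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simple proof of the criterion of D'Ambrosio and Dipierro: if $\rho\in W^{1,p}_{loc}(\Omega)$ is nonnegative and $-\Delta_p\rho\ge0$ on an open subset $\Omega$ of a Riemannian manifold, then
\[
\Big(\frac{p-1}{p}\Big)^{p}\int_\Omega\frac{\abs u^p}{\rho^p}\abs{\nabla\rho}^p\,dv_g\le\int_\Omega\abs{\nabla u}^p\,dv_g,\qquad u\in C_0^\infty(\Omega).
\]
The proof consists in testing the hypothesis with $(\abs u-t\rho)^+$ and integrating in $t$. It removes the regularization of $\rho$, the H\"older or Young step, the absorption and the final passage to the limit of the usual argument.

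The same computation yields the weighted version of the inequality, and shows that equality never occurs for a nontrivial function, for any $p>1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequality of Hardy on the half-line states that, for $p>1$,
\begin{equation}\label{classical}
\Big(\frac{p-1}{p}\Big)^{p}\int_0^\infty\frac{\abs u^p}{x^p}\,dx\le\int_0^\infty\abs{u'}^p\,dx,\qquad u\in C_0^\infty(0,\infty),
\end{equation}
and that the constant is the best possible. On a Riemannian manifold one has to decide which functions may take the place of $x$. For $p=2$, Carron in \cite{Ca} uses functions with unit gradient and a lower bound on the Laplacian, while Li and Wang in \cite{LW} use the Green function.

D'Ambrosio and Dipierro in \cite[Theorem 2.1]{DD} show that every nonnegative $p$-superharmonic function $\rho\in W^{1,p}_{loc}(\Omega)$ will do, that is,
\begin{equation}\label{intro}
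\Big(\frac{p-1}{p}\Big)^{p}\int_\Omega\frac{\abs u^p}{\rho^p}\abs{\nabla\rho}^p\,dv_g\le\int_\Omega\abs{\nabla u}^p\,dv_g,\qquad u\in C_0^\infty(\Omega).
\end{equation}
They follow the vector field method of Mitidieri \cite{Mi} and D'Ambrosio \cite{Da}. Kaj\'ant\'o, Krist\'aly, Peter and Zhao in \cite{KKPZ} give another derivation, from a general inequality based on the convexity of $\xi\mapsto\abs\xi^p$. One can also apply the Picone identity of Allegretto and Huang \cite{AH} to $\rho^{(p-1)/p}$; see Devyver and Pinchover \cite{DP} for this supersolution construction.

The shortest earlier proof that we know is older than these. In nonlinear potential theory \eqref{intro} is called the logarithmic Caccioppoli estimate; see Lindqvist \cite{Li1,Li2} and \cite[Chapter 3]{HKM}. The Euclidean argument works on a manifold without change, and we recall it in Remark \ref{rem:compare}.

All these proofs come down to testing $-\Delta_p\rho\ge0$ with $\abs u^p/\rho^{p-1}$, and so they meet the same two difficulties. First, this function is singular where $\rho$ is small. Second, H\"older's or Young's inequality puts the unknown integral on both sides of the estimate, so one must know that it is finite before it can be absorbed. The usual remedy is to work with $\rho+\delta$ and to let $\delta\to0$ at the end.

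\medskip

The purpose of this note is to give a proof in which neither difficulty arises. We test with
\[
(\abs u-t\rho)^+,\qquad t>0.
\]
This function involves no power and no quotient, and it is admissible for every nonnegative $\rho\in W^{1,p}_{loc}(\Omega)$. It gives an inequality with $u$ on one side only and $\nabla u$ on the other side only. The integral of that inequality with respect to $t$ is \eqref{intro}, with the exact constant.

The two devices involved are known in other settings. Testing with the positive part of a difference is the standard way to prove a comparison principle, and integration over the levels of a truncation is common in regularity theory. The particular integration that we perform is the one by which Ob{\l}\'oj, Spoida and Touzi in \cite[Section 3.1]{OST} obtain Doob's $L^p$ maximal inequality. The link between Doob's inequality and Hardy inequalities on the half-line is also well known; see \cite{Ka} for a recent use. What we add is the observation that $p$-superharmonicity, tested with $(\abs u-t\rho)^+$, is itself an estimate of Doob's type (see Remark \ref{rem:doob}). We have not found this proof of \eqref{intro} in the literature.

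\medskip

Section \ref{sec:hi} contains the proof of \eqref{intro} and a comparison with the classical one. The two later sections are complements, on which that proof does not depend: Section \ref{sec:gen} treats the weighted inequality of \cite{DD}, and Section \ref{sec:bc} the case of equality. A standard density argument is recalled in the Appendix.

\subsection*{Notation}
We fix $p>1$ and write $p'=p/(p-1)$. We denote by $\Omega$ an open subset of a Riemannian manifold $(M,g)$, which need not be complete, and by $dv_g$ the Riemannian measure. Gradients, norms and scalar products refer to $g$, and $\Delta_p\rho=\operatorname{div}(\abs{\nabla\rho}^{p-2}\nabla\rho)$. Finally, $w^+=\max\{w,0\}$, and $\chi_E$ is the indicator function of $E$.

\section{Hardy inequalities}\label{sec:hi}

As in \cite{DD}, for $\rho\in W^{1,p}_{loc}(\Omega)$ we say that $-\Delta_p\rho\ge0$ in the weak sense if
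\begin{equation}\label{weak}
\int_\Omega\abs{\nabla\rho}^{p-2}\,\nabla\rho\cdot\nabla\varphi\;dv_g\ge0
\end{equation}
for all nonnegative $\varphi\in C^1_0(\Omega)$. The statement to be proved is the following.

\begin{theorem}[{\cite[Theorem 2.1]{DD}}]\label{teo:main}
Suppose that $\rho\in W^{1,p}_{loc}(\Omega)$, $\rho\ge0$ and $-\Delta_p\rho\ge0$ in the weak sense. Then $\abs{\nabla\rho}^p/\rho^p\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{hardy}
\Big(\frac{p-1}{p}\Big)^{p}\int_\Omega\frac{\abs u^p}{\rho^p}\abs{\nabla\rho}^p\,dv_g\le\int_\Omega\abs{\nabla u}^p\,dv_g,\qquad u\in C_0^\infty(\Omega).
\end{equation}
\end{theorem}

We use two textbook facts about Sobolev functions.
\begin{itemize}
\item[(F1)] If $w\in W^{1,p}_{loc}(\Omega)$, then $w^+\in W^{1,p}_{loc}(\Omega)$ and $\nabla w^+=\chi_{\{w>0\}}\nabla w$ a.e.\ (\cite[Lemma 7.6]{GT}, applied in charts). In particular $\big|\nabla\abs w\big|\le\abs{\nabla w}$.
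\item[(F2)] By density, \eqref{weak} holds for every nonnegative $\varphi\in W^{1,p}(\Omega)$ with compact support (see the Appendix).
\end{itemize}
Since $\rho=\rho^+$, (F1) shows that $\nabla\rho=0$ a.e.\ on $\{\rho=0\}$. On this set the quotient of $\abs{\nabla\rho}^p$ by a power of $\rho$ is understood to be $0$, which is the value it receives in the proof in \cite{DD}.

\begin{proof}[\bf Proof of Theorem \ref{teo:main}]
Let $u\in C_0^\infty(\Omega)$ and $t>0$, and put
\[
a:=\abs{\nabla\rho},\qquad b:=\abs{\nabla u},\qquad E_t:=\{\abs u>pt\rho\}.
\]
Since $\rho\ge0$, the function $\varphi=(\abs u-pt\rho)^+$ vanishes outside the support of $u$. By (F1) and (F2) we may use it in \eqref{weak}. Its gradient is $\chi_{E_t}(\nabla\abs u-pt\nabla\rho)$, so
\begin{equation}\label{test}
0\le\int_{E_t}a^{p-1}\,(b-pta)\,dv_g .
\end{equation}
Adding $t\int_{E_t}a^p\,dv_g$ to both sides, and bounding the resulting integrand on the right by its positive part, we get
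\begin{equation}\label{level}
t\int_{E_t}a^p\,dv_g\le\int_\Omega a^{p-1}\big(b-(p-1)ta\big)^+\,dv_g .
\end{equation}
Multiply \eqref{level} by $p\,t^{p-2}$ and integrate over $t\in(0,\infty)$. The integrands are nonnegative, so by Tonelli's theorem we may integrate in $t$ first. The points where $a=0$ contribute nothing. At almost every other point $\rho>0$, and the two integrals in $t$ are
\begin{gather*}
\int_0^{\abs u/(p\rho)}p\,t^{p-1}a^p\,dt=\Big(\frac{\abs u\,a}{p\,\rho}\Big)^p,\\
\int_0^{b/((p-1)a)}p\,t^{p-2}a^{p-1}\big(b-(p-1)ta\big)\,dt=\Big(\frac b{p-1}\Big)^p .
\end{gather*}
Hence
\[
\int_\Omega\Big(\frac{\abs u\,a}{p\,\rho}\Big)^p dv_g\le\int_\Omega\Big(\frac b{p-1}\Big)^p dv_g ,
\]
which is \eqref{hardy}. Choosing $u=1$ on a given compact set gives the local integrability of $\abs{\nabla\rho}^p/\rho^p$.
\end{proof}

\begin{remark}\label{rem:compare}
The classical proof of the logarithmic Caccioppoli estimate also starts from (F2), and then has the following steps.
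\begin{itemize}
\item[i)] Replace $\rho$ by $\rho_\delta=\rho+\delta$, so that $I_\delta:=\int_\Omega(\abs u a/\rho_\delta)^p\,dv_g$ is finite.
\item[ii)] Use the chain and product rules for Sobolev functions to show that $\abs u^p\rho_\delta^{1-p}$ is admissible and to compute its gradient. This gives $(p-1)I_\delta\le p\int_\Omega(\abs u a/\rho_\delta)^{p-1}b\,dv_g$.
\item[iii)] Bound the last integral by $I_\delta^{1/p'}\|b\|_{L^p}$, using H\"older's inequality.
\item[iv)] Absorb the factor $I_\delta^{1/p'}$ into the left hand side.
\item[v)] Let $\delta\to0$, using Fatou's lemma.
\end{itemize}
In the proof above, (F1) takes the place of ii), and one application of Tonelli's theorem takes the place of i), iii), iv) and v). The classical proof is already short, and the saving lies in the number of ingredients rather than in the number of lines. After \eqref{test}, the only inequality used is $x\le x^+$, and the finiteness of the left hand side of \eqref{hardy} is never needed in advance.
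\end{remark}

\begin{remark}\label{rem:doob}
Put
\begin{equation}\label{FG}
d\mu:=\abs{\nabla\rho}^p\,dv_g,\qquad F:=\frac{\abs u}{\rho},\qquad G:=\frac{\abs{\nabla u}}{\abs{\nabla\rho}} .
\end{equation}
The functions $F$ and $G$ are defined $\mu$-a.e., and \eqref{test} with $s=pt$ reads
\begin{equation}\label{doob}
s\,\mu(F>s)\le\int_{\{F>s\}}G\,d\mu,\qquad s>0 .
\end{equation}
This has the form of Doob's weak type inequality, with $F$ in the role of the maximum of a martingale and $G$ in that of its final value. The relation with the classical test function is given by
\[
\frac{\abs u^p}{\rho^{p-1}}=p(p-1)\int_0^\infty s^{p-2}\,(\abs u-s\rho)^+\,ds\qquad\text{where }\rho>0 .
\]
Thus the singularity appears only when the levels are added up. We avoid it by separating $u$ from $\nabla u$ at each level, where all the integrals are finite.
\end{remark}

\section{Further inequalities}\label{sec:gen}

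The passage from \eqref{test} to \eqref{hardy} works for any $\sigma$-finite measure in place of $dv_g$. This gives the weighted inequality of \cite[Theorem 3.1]{DD}, whose case $\alpha=p$ is the Caccioppoli inequality. The local integrability of $\rho^{\alpha-p}\abs{\nabla\rho}^p$, which is among the hypotheses there, is not needed. Since powers of $\rho$ are now part of the statement, in this section we do use the chain rule and the shift $\rho+\delta$.

\begin{theorem}\label{teo:weighted}
Let $\alpha\in\Rset$, $\alpha\ne p-1$. Suppose that $\rho\in W^{1,p}_{loc}(\Omega)$, $\rho\ge0$, $\rho^\alpha\in L^1_{loc}(\Omega)$ and $-(p-1-\alpha)\Delta_p\rho\ge0$ in the weak sense. Then, for all $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{weighted}
\Big(\frac{\abs{p-1-\alpha}}{p}\Big)^{p}\int_\Omega\rho^{\alpha-p}\abs u^p\abs{\nabla\rho}^p\,dv_g\le\int_\Omega\rho^\alpha\abs{\nabla u}^p\,dv_g .
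\end{equation}
\end{theorem}

\begin{proof}[\bf Proof]
Let $0<\delta<1$, $\rho_\delta:=\rho+\delta$, $\beta:=(p-1-\alpha)/(p-1)$ and
\[
a:=\abs\beta\rho_\delta^{\beta-1}\abs{\nabla\rho},\qquad b:=\abs{\nabla u},\qquad E_t:=\{\abs u>pt\rho_\delta^\beta\}.
\]
The function $\varphi=(\abs u-pt\rho_\delta^\beta)^+$ belongs to $W^{1,p}(\Omega)$, has compact support, and
\[
\nabla\varphi=\chi_{E_t}\big(\nabla\abs u-pt\beta\rho_\delta^{\beta-1}\nabla\rho\big).
\]
For $\beta\le1$ this follows from (F1) and the chain rule, because $x\mapsto(x+\delta)^\beta$ has a bounded derivative on $[0,\infty)$. For $\beta>1$ we first replace $\rho$ by $\min\{\rho,k\}$, where $ptk^\beta>\max\abs u$; this changes neither $\varphi$ nor $E_t$.

Since $\beta$ has the sign of $p-1-\alpha$, testing the hypothesis with $\varphi$ gives
\[
0\le\abs\beta^{p-1}\int_{E_t}\abs{\nabla\rho}^{p-1}(b-pta)\,dv_g=\int_{E_t}a^{p-1}(b-pta)\,\rho_\delta^\alpha\,dv_g ,
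\]
where we used $(\beta-1)(p-1)=-\alpha$. This is \eqref{test} with $\rho_\delta^\beta$ in place of $\rho$ and $\rho_\delta^\alpha\,dv_g$ in place of $dv_g$. The rest of the proof of Theorem \ref{teo:main} therefore yields
\[
\Big(\frac{(p-1)\abs\beta}{p}\Big)^{p}\int_\Omega\rho_\delta^{\alpha-p}\abs u^p\abs{\nabla\rho}^p\,dv_g\le\int_\Omega\rho_\delta^\alpha\abs{\nabla u}^p\,dv_g .
\]
Let $\delta\to0$. On the left we use Fatou's lemma. On the right we use dominated convergence, since $\rho_\delta^\alpha\le2^{\abs\alpha}(1+\rho^\alpha)$.
\end{proof}

\section{Remarks on the best constant}\label{sec:bc}

The constant in Theorem \ref{teo:main} cannot be increased in general, since $\Omega=(0,\infty)$ and $\rho(x)=x$ give \eqref{classical}. We turn to the case of equality. Let $D^{1,p}(\Omega)$ be the completion of $C_0^\infty(\Omega)$ with respect to $\|\nabla u\|_{L^p}$. Both sides of \eqref{hardy} extend to this space by continuity.

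D'Ambrosio and Dipierro in \cite[Theorem 4.1]{DD} rule out equality when $p\ge2$ and $\rho^{(p-1)/p}\notin D^{1,p}(\Omega)$. Devyver and Pinchover in \cite{DP} obtain much finer optimality results when $\rho$ is a $p$-harmonic function of Green type. The estimate \eqref{doob} rules out equality with no additional assumption.

\begin{theorem}\label{teo:strict}
Let $\rho$ be as in Theorem \ref{teo:main}. Then the inequality \eqref{hardy} is strict for every $u\in D^{1,p}(\Omega)$ with $\|\nabla u\|_{L^p}>0$.
\end{theorem}

\begin{proof}[\bf Proof]
We use the notation \eqref{FG}. For $u\in C_0^\infty(\Omega)$, subtracting $r\mu(F>s)$ from both sides of \eqref{doob} gives
\begin{equation}\label{rs}
(s-r)\,\mu(F>s)\le\Phi(r):=\int_\Omega(G-r)^+\,d\mu,\qquad 0<r<s .
\end{equation}
This remains true for $u\in D^{1,p}(\Omega)$. Indeed, let $u_n\in C_0^\infty(\Omega)$ converge to $u$. Then $G_n\to G$ and, by \eqref{hardy}, $F_n\to F$ in $L^p(\mu)$. Along a subsequence the convergence holds $\mu$-a.e., with a majorant in $L^p(\mu)$. We apply Fatou's lemma on the left of \eqref{rs}, and dominated convergence on the right, using $(x-r)^+\le r^{1-p}x^p$ for $x\ge0$. The same bound shows that the convex function $\Phi$ is finite on $(0,\infty)$, hence locally Lipschitz.

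Take $s=p'r$ in \eqref{rs}, multiply by $p(p-1)r^{p-2}$ and integrate in $r$. We obtain
\begin{equation}\label{chain}
\int_\Omega\Big(\frac F{p'}\Big)^p d\mu\le p(p-1)\int_0^\infty r^{p-2}\Phi(r)\,dr=\int_\Omega G^p\,d\mu\le\int_\Omega\abs{\nabla u}^p\,dv_g .
\end{equation}
The outer terms are the two sides of \eqref{hardy}. Suppose that they are equal. Then for a.e.\ $r>0$ the function $\Phi$ is differentiable at $r$, and \eqref{rs} is an equality for $s=p'r$. For such $r$ and $s$, the function $\tau\mapsto\Phi(\tau)-(s-\tau)\mu(F>s)$ is nonnegative on $(0,s)$ and vanishes at $\tau=r$. Therefore
\[
\Phi'(r)=-\mu(F>s)=-\frac{\Phi(r)}{s-r}=-\frac{p-1}{r}\,\Phi(r).
\]
It follows that $\Phi(r)=Cr^{1-p}$ for a constant $C$. The integral in $r$ in \eqref{chain} is finite, so $C=0$. All the terms of \eqref{chain} are equal, and hence $\|\nabla u\|_{L^p}=0$.
\end{proof}

\appendix
\section{Appendix}

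We recall the proof of (F2). Let $\varphi\in W^{1,p}(\Omega)$ be nonnegative with compact support. Choose finitely many nonnegative $\theta_i\in C_0^\infty(\Omega)$, each supported in a chart, whose sum is $1$ on the support of $\varphi$. Mollify each $\theta_i\varphi$ in its chart with a nonnegative kernel, and add the results. This gives nonnegative functions $\varphi_n\in C_0^\infty(\Omega)$ supported in a fixed compact set $K\subset\Omega$. On compact subsets of a chart $g$ is comparable to the Euclidean metric, so $\nabla\varphi_n\to\nabla\varphi$ in $L^p$. Since $\abs{\nabla\rho}^{p-1}\in L^{p'}(K)$, the inequality \eqref{weak} passes from $\varphi_n$ to $\varphi$. The same is true of the reverse inequality, which is used in Theorem \ref{teo:weighted} when $\alpha>p-1$.

\end{document}
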